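\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ox}{\mathscr{O}_{X}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eE}{\mathscr{E}}
\newcommand{\FF}{\mathsf{F}}
\DeclareMathOperator{\Hom}{Hom}

\title[Rank one summands of Frobenius pushforwards]{An elementary construction of the rank one summands of Frobenius pushforwards on $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a line bundle on a partial flag variety $X=G/P$ in characteristic $p$, and let $\FF$ be the absolute Frobenius. R\k{a}czka determined which line bundles split off $\FF^{r}_{*}\LL$, and how often $\Ox$ does so when the weight of $\LL$ is $p^{r}$-restricted. We deduce both theorems from the computation of one coefficient of an explicit polynomial. Besides duality for $\FF$, the proof needs only the Bruhat decomposition and the basic properties of highest weight modules. It does not rely on the Frobenius splitting of $X$, on the surjectivity of multiplication of sections, or on Frobenius kernels.
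\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a simply connected semi-simple group over an algebraically closed field $K$ of characteristic $p>0$. Choose a maximal torus, a Borel subgroup and a (reduced) parabolic subgroup $T\subset B\subset P$, and put $X=G/P$. For $r\geq1$, the $r$-th iterate $\FF^{r}$ of the absolute Frobenius of $X$ pushes each line bundle forward to a vector bundle. F.\ R\k{a}czka \cite{Raczka} found all rank one direct summands of these bundles. The purpose of this note is to prove his results by a direct computation.

\medskip
To state them, let $S$ be the set of simple roots, with $B$ corresponding to the negative roots. Let $X(P)$ be the character group of $P$, and $\LL(\mu)$ the line bundle on $X$ attached to $\mu\in X(P)$. Define $\rho_{P}$ by $\omega_{X}=\LL(-2\rho_{P})$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Raczka}}]\label{MainThm}
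For $\mu,\lambda\in X(P)$ and $r\geq1$, these two statements are equivalent.
\begin{enumerate}
\item The bundle $\FF^{r}_{*}\LL(\mu)$ has a direct summand isomorphic to $\LL(\lambda)$.
\item Every $\alpha\in S$ satisfies $0\leq\langle\mu-p^{r}\lambda,\alpha^{\vee}\rangle\leq(p^{r}-1)\langle2\rho_{P},\alpha^{\vee}\rangle$.
\end{enumerate}
\end{thm}

The same computation gives the second theorem of that paper.

\begin{thm}[{\cite[Theorem 1.4]{Raczka}}]\label{MultThm}
Suppose that $\mu\in X(P)$ satisfies $0\leq\langle\mu,\alpha^{\vee}\rangle\leq p^{r}-1$ for every $\alpha\in S$. Then $\FF^{r}_{*}\LL(\mu)$ has a direct summand isomorphic to $H^{0}(X,\LL(\mu))\otimes\Ox$.
\end{thm}

\begin{rmk}
The case $\mu=\lambda=0$ of Theorem \ref{MainThm} is the theorem of Mehta--Ramanathan \cite{MR} that $X$ is $F$-split. Here it is a consequence of the argument rather than an ingredient.
\end{rmk}

\section{Motivation}\label{Motivation}

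We first explain where the difficulty lies and how it was handled before. Put $m=p^{r}-1$. By duality, Theorem \ref{MainThm} comes down to one assertion: if $\mu,\nu\in X(P)$ are dominant and $\mu+\nu=2m\rho_{P}$, then the product of some section of $\LL(\mu)$ with some section of $\LL(\nu)$ has non-zero Frobenius trace. In \cite{Raczka} this is derived from two substantial theorems. The $F$-splitting of $X$ provides a section of $\LL(\mu+\nu)$ with non-zero trace. The surjectivity of multiplication, due to Ramanan--Ramanathan \cite{RR}, shows that this section is a sum of products. That surjectivity is usually proved by splitting $X\times X$ compatibly with the diagonal and deducing a vanishing theorem. The proof of Theorem \ref{MultThm} in \cite{Raczka} is a separate argument. It uses the simple modules of the Frobenius kernel $G_{r}$, Andersen's description of the $G_{r}$-socle of $H^{0}(X,\LL(\mu))$, and the isomorphism of Andersen \cite{Andersen} and Haboush \cite{Haboush}.

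\medskip
We use none of these results, because a suitable sum of products can be written down. Let $V$ be the simple $G$-module with extremal weight $m\rho-\mu$. The formula $u\mapsto uv$ on the big cell, for an appropriate extremal vector $v$, defines a section of $V\otimes\LL(\mu)$, and the same formula defines a section of $V^{*}\otimes\LL(\nu)$. Both are highest weight vectors of weight $m\rho$. We translate the second by the longest element of the Weyl group and contract it with the first. The trace of the result is then computed one root at a time.

\medskip
Several ideas are borrowed. The reduction described above and the implication (1)$\implies$(2) follow \cite{Raczka}; see also the work of Cai--Krylov \cite{CK} on wonderful compactifications. The choice of $V$ is the one made in Jantzen's translation functors \cite[II, Chapter 7]{Jantzen}. Lemma \ref{SectionLemma} is the classical construction of a highest weight section \cite[II, 2.6]{Jantzen}, carried out with vector coefficients. In characteristic zero it recovers an easy and well-known case of the tensor product components studied in \cite{PRV}. Vectors of weight $\pm(p-1)\rho$ are a standard source of splittings of $G/B$ \cite[Section 2.3]{BK}. Representation-theoretic proofs of $F$-splitting were given by Kaneda \cite{Kaneda} and Kumar--Littelmann \cite{KL}, and the latter paper also uses a product of divided powers ordered along a reduced word. Our contribution is the section \eqref{Sigma} and the computation of its trace.

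\section{Preliminaries on flag varieties}\label{Prelim}

This section fixes notation and lists the standard facts that we use. Throughout, $m=p^{r}-1$ and $n=\dim X$.

\medskip
Let $R_{+}$ be the set of positive roots and $\rho$ their half-sum, so that $\langle\rho,\alpha^{\vee}\rangle=1$ for $\alpha\in S$. For a root $\beta$, let $x_{\beta}(a)$, $x_{-\beta}(a)$ and $\dot s_{\beta}$ be the images of
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
under the corresponding homomorphism $\mathrm{SL}_{2}\to G$. Let $U^{+}$ be the group generated by the positive root subgroups. We write $\dot w\in G$ for a representative of an element $w$ of the Weyl group $W$. Let $I\subset S$ be the subset defining $P$, and let $w_{0}\in W$ and $w_{I}\in W_{I}$ be the longest elements. Then $\dot w_{I}\in P$, the element $w_{I}$ fixes $X(P)$, and
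\begin{equation}\label{RhoP}
2\rho_{P}=\sum_{\beta\in R_{+}\setminus\mathbb{Z}I}\beta=\rho+w_{I}\rho .
\end{equation}

For $\mu\in X(P)$ put $H^{0}(\mu)=H^{0}(X,\LL(\mu))$. This space vanishes unless $\mu$ is dominant \cite[II, 2.6]{Jantzen}. For a finite-dimensional $G$-module $V$ we identify $V\otimes H^{0}(\mu)$ with the space of morphisms $f\colon G\to V$ satisfying
\begin{equation}\label{Rule}
f(gb)=\mu(b)^{-1}f(g)\qquad(g\in G,\ b\in P).
\end{equation}
It suffices to check \eqref{Rule} for $b\in B$ \cite[II, 4.6]{Jantzen}. The diagonal action of $G$ is given by $(gf)(g')=g\cdot f(g^{-1}g')$.

\medskip
Next we choose coordinates on $X$. Fix a reduced word $w_{I}w_{0}=s_{\alpha_{1}}\cdots s_{\alpha_{n}}$, and put
\begin{equation}\label{Word}
\pi_{k}=s_{\alpha_{1}}\cdots s_{\alpha_{k}}\quad(\pi_{0}=1),\qquad\beta_{k}=\pi_{k-1}\alpha_{k}.
\end{equation}
The roots $\beta_{1},\dots,\beta_{n}$ are the positive roots made negative by $(w_{I}w_{0})^{-1}$, that is, the elements of $R_{+}\setminus\mathbb{Z}I$. Hence, setting
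\[
u(a)=\bigl(x_{\beta_{n}}(a_{n})\cdots x_{\beta_{1}}(a_{1})\bigr)^{-1}\in U^{+},
\]
we obtain an isomorphism $a\mapsto u(a)P$ from $\mathbb{A}^{n}$ onto the big cell of $X$.

\medskip
Duality for the Frobenius morphism of a smooth variety takes the following form (see \cite[Section 1.3]{BK} for $r=1$, and iterate). There is a trace map $\tau\colon\FF^{r}_{*}(\omega_{X}^{-m})\to\Ox$ such that, for every line bundle $\LL$, multiplication followed by $\tau$ is a perfect pairing of $\FF^{r}_{*}\LL$ with $\FF^{r}_{*}(\LL^{-1}\otimes\omega_{X}^{-m})$. In coordinates, for $c\in K$,
\[
\tau\Bigl(c\prod_{i}a_{i}^{k_{i}}\,(da_{1}\wedge\dots\wedge da_{n})^{-m}\Bigr)=c^{1/p^{r}}\prod_{i}a_{i}^{(k_{i}-m)/p^{r}},
\]
where the right side is read as zero unless all exponents are integers. In particular, we have a bijection
\begin{equation}\label{Duality}
H^{0}(2m\rho_{P}-\mu)\xrightarrow{\ \sim\ }\Hom(\FF^{r}_{*}\LL(\mu),\Ox),\qquad y\mapsto\bigl(f\mapsto\tau(fy)\bigr).
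\end{equation}
For $\sigma\in H^{0}(2m\rho_{P})$ the function $\tau(\sigma)$ is constant, so we may evaluate it at $a=0$. Two trivializations of a line bundle on $\mathbb{A}^{n}$ differ by a scalar, and therefore
\begin{equation}\label{Criterion}
\tau(\sigma)\neq0\iff(a_{1}\cdots a_{n})^{m}\text{ has non-zero coefficient in }\sigma(u(a)).
\end{equation}

\medskip
Finally, let $M$ be a $G$-module generated by a non-zero $U^{+}$-fixed vector of weight $\kappa$, for instance a simple module. The weights of $M$ lie in the convex hull of $W\kappa$, and $\dim M_{\theta}=1$ for $\theta\in W\kappa$ \cite[II, 2.2 and 2.13]{Jantzen}. These weights $\theta$, and the non-zero vectors in the lines $M_{\theta}$, are called \emph{extremal}. Every character of $T$ is an extremal weight of some simple module. We write the action of $x_{\beta}(a)$ as $\sum_{k\geq0}a^{k}E_{\beta}^{(k)}$, where the operator $E_{\beta}^{(k)}$ adds $k\beta$ to weights. We recall a familiar fact together with its proof.

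\begin{lem}\label{StringLemma}
Let $v\in M$ be extremal of weight $\theta$, let $\beta$ be a root, and put $d=-\langle\theta,\beta^{\vee}\rangle$. Then the polynomial $a\mapsto x_{\beta}(a)v$ has degree exactly $\max(d,0)$.
\end{lem}

\begin{proof}
For a $W$-invariant Euclidean norm we have $|\theta+k\beta|^{2}-|\theta|^{2}=k(k-d)|\beta|^{2}$. So $\theta+k\beta$ is not a weight of $M$ when $k>\max(d,0)$, which bounds the degree. If $d>0$, the same bound for $-\beta$ shows that $x_{-\beta}(-1)$ fixes $v$. Since $\dot s_{\beta}=x_{-\beta}(-1)x_{\beta}(1)x_{-\beta}(-1)$, the vector $x_{-\beta}(-1)x_{\beta}(1)v=\dot s_{\beta}v$ is non-zero of weight $\theta+d\beta$. This forces $E_{\beta}^{(d)}v\neq0$.
\end{proof}

\section{Rank one summands of $\FF^{r}_{*}\LL$}\label{Summands}

We now prove Theorem \ref{MainThm}. The first lemma constructs the sections, and the second computes the trace.

\begin{lem}\label{SectionLemma}
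Let $V$ be a simple $G$-module and $v\in V$ an extremal vector of weight $\theta$. Let $\mu\in X(P)$ be such that $\mu$ and $\mu+\theta$ are dominant. Then the map
\[
f(ub)=\mu(b)^{-1}uv\qquad(u\in U^{+},\ b\in B)
\]
extends to an element $f\in V\otimes H^{0}(\mu)$, which is $U^{+}$-fixed and has weight $\mu+\theta$.
\end{lem}

\begin{proof}
As $G$ is normal, it is enough to extend $f$ across the Bruhat cells of codimension one. These are the cells $U^{+}\dot s_{\alpha}B$ with $\alpha\in S$. Let $U'$ be the product of the root subgroups for $R_{+}\setminus\{\alpha\}$. The map $(u,a,b)\mapsto u\dot s_{\alpha}x_{\alpha}(a)b$ identifies $U'\times\mathbb{A}^{1}\times B$ with the open set $\dot s_{\alpha}U^{+}B$, in which our cell is given by $a=0$. For $a\neq0$, the identity
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
=
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}
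\begin{pmatrix}-a^{-1}&0\\-1&-a\end{pmatrix}
\]
gives
\[
f\bigl(u\dot s_{\alpha}x_{\alpha}(a)b\bigr)=\mu(b)^{-1}(-a)^{\langle\mu,\alpha^{\vee}\rangle}\,u\,x_{\alpha}(-a^{-1})v .
\]
By Lemma \ref{StringLemma}, the vector $x_{\alpha}(-a^{-1})v$ has a pole of order $\max(-\langle\theta,\alpha^{\vee}\rangle,0)$ at $a=0$. By hypothesis this is at most $\langle\mu,\alpha^{\vee}\rangle$, so $f$ extends to $G$. The rule \eqref{Rule} for $b\in B$, the $U^{+}$-invariance and the weight are read off from the formula on the dense set $U^{+}B$.
\end{proof}

Now let $\mu,\nu\in X(P)$ be dominant with $\mu+\nu=2m\rho_{P}$. Put $\theta=m\rho-\mu$. By \eqref{RhoP} and $w_{I}\mu=\mu$, we have
\[
\mu+\theta=m\rho=\nu-w_{I}\theta .
\]
Let $V$ be the simple module with extremal weight $\theta$. Its dual $V^{*}$ is simple, and $-w_{I}\theta$ is one of its extremal weights. Choose non-zero vectors $v\in V_{\theta}$ and $\xi\in(V^{*})_{-w_{I}\theta}$. Lemma \ref{SectionLemma} yields two $U^{+}$-fixed vectors of weight $m\rho$,
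\[
f\in V\otimes H^{0}(\mu)\quad\text{and}\quad h\in V^{*}\otimes H^{0}(\nu),
\]
with $f(u)=uv$ and $h(u)=u\xi$ for $u\in U^{+}$. Put $y=\dot w_{0}h$, and use the pairing $(-,-)\colon V\times V^{*}\to K$ to define
\begin{equation}\label{Sigma}
\sigma=(f,y)=\sum_{i}f_{i}y_{i}\in H^{0}(2m\rho_{P}).
\end{equation}
Here $f_{i}\in H^{0}(\mu)$ and $y_{i}\in H^{0}(\nu)$ are the components of $f$ and $y$ in dual bases of $V$ and $V^{*}$.

\begin{lem}\label{TraceLemma}
We have $\tau(\sigma)\neq0$.
\end{lem}

\begin{proof}
For $u\in U^{+}$,
\[
\sigma(u)=\bigl(uv,\,y(u)\bigr)=\bigl(v,\,u^{-1}\cdot y(u)\bigr)=\bigl(v,\,(u^{-1}y)(1)\bigr).
\]
Hence the coefficient of $(a_{1}\cdots a_{n})^{m}$ in $\sigma(u(a))$ is $(v,z(1))$, where
\[
z=E_{\beta_{n}}^{(m)}\cdots E_{\beta_{1}}^{(m)}y .
\]
We compute $z$ in the $G$-module $M$ generated by $h$, whose extremal weights form the orbit of $m\rho$. The vector $y$ spans the line $M_{-m\rho}$. By \eqref{Word},
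\[
\langle-m\pi_{k-1}\rho,\beta_{k}^{\vee}\rangle=-m\qquad\text{and}\qquad-m\pi_{k-1}\rho+m\beta_{k}=-m\pi_{k}\rho .
\]
So Lemma \ref{StringLemma} shows that $E_{\beta_{k}}^{(m)}$ maps the line $M_{-m\pi_{k-1}\rho}$ onto the line $M_{-m\pi_{k}\rho}$. It follows that $z$ spans the line of weight $-m\pi_{n}\rho=mw_{I}\rho$. This line is also spanned by $\dot w_{I}h$. By \eqref{Rule}, $z(1)$ is therefore a non-zero multiple of
\[
(\dot w_{I}h)(1)=\dot w_{I}\cdot h(\dot w_{I}^{-1})=\nu(\dot w_{I})\,\dot w_{I}\xi .
\]
This vector spans $(V^{*})_{-\theta}$, which is dual to $V_{\theta}=Kv$. Thus $(v,z(1))\neq0$, and we conclude by \eqref{Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The projection formula gives $\FF^{r}_{*}\LL(\mu)\otimes\LL(-\lambda)\simeq\FF^{r}_{*}\LL(\mu-p^{r}\lambda)$, so we may take $\lambda=0$. With $\nu=2m\rho_{P}-\mu$, statement (2) says that $\mu$ and $\nu$ are dominant. Statement (1) says that some composite $\Ox\to\FF^{r}_{*}\LL(\mu)\to\Ox$ is non-zero. By \eqref{Duality}, this means that $\tau$ is non-zero on the product of an element of $H^{0}(\mu)$ and an element of $H^{0}(\nu)$.

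If such a product exists, then both spaces are non-zero, so $\mu$ and $\nu$ are dominant. Conversely, if $\mu$ and $\nu$ are dominant, then by Lemma \ref{TraceLemma} one of the products $f_{i}y_{i}$ in \eqref{Sigma} has non-zero trace.
\end{proof}

\begin{ex}
Let $G=\mathrm{SL}_{3}$, $X=\mathbb{P}^{2}$, $p^{r}=2$ and $\LL(\mu)=\Ox(1)$, so that $\LL(\nu)=\Ox(2)$. Both $V^{*}$ and $H^{0}(\mu)$ are copies of the standard representation, with standard bases $e_{1},e_{2},e_{3}$ and $t_{1},t_{2},t_{3}$. Up to scalars,
\[
f=e_{3}^{*}\otimes t_{1},\qquad h=e_{2}\otimes t_{1}^{2}-e_{1}\otimes t_{1}t_{2},\qquad y=e_{2}\otimes t_{3}^{2}-e_{3}\otimes t_{2}t_{3}.
\]
So $\sigma=t_{1}\cdot t_{2}t_{3}$ is the usual toric splitting, factored in the required degrees.
\end{ex}

\section{The multiplicity of $\Ox$}\label{Multiplicity}

The hypothesis of Theorem \ref{MultThm} says that $\mu$ and $\theta=m\rho-\mu$ are both dominant. In this case the sum \eqref{Sigma} collapses to a single product, and the theorem follows by equivariance.

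\begin{proof}[Proof of Theorem \ref{MultThm}]
For $\alpha\in S\setminus I$ the root $w_{I}\alpha$ is positive, so $\langle2\rho_{P},\alpha^{\vee}\rangle\geq2$ by \eqref{RhoP}. Hence $\nu=2m\rho_{P}-\mu\in X(P)$ is dominant and Lemma \ref{TraceLemma} applies. As $\theta$ is dominant, $v$ is fixed by $U^{+}$. Thus $f=v\otimes f_{0}$, where $f_{0}\in H^{0}(\mu)$ is equal to $1$ on $U^{+}$, and $\sigma=f_{0}\cdot(v,y)$.

Put $\eE=\FF^{r}_{*}\LL(\mu)$. The space $H^{0}(X,\eE)$ is $H^{0}(\mu)$ with the scalars twisted by an automorphism of $K$, so the two have the same subspaces and the same dimension. Let $N$ be the subspace of sections killed by every homomorphism $\eE\to\Ox$. Since $\tau(\sigma)\neq0$, we have $f_{0}\notin N$. Moreover, $N$ is $G$-stable, because each element of $G$ acts as an automorphism of the pair $(X,\LL(\mu))$ and commutes with $\FF$. If $N$ were non-zero, it would contain a non-zero vector fixed by the unipotent group $U^{+}$. Such a vector is a multiple of $f_{0}$, because $U^{+}B$ is dense in $G$. Therefore $N=0$.

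Equivalently, $\Hom(\eE,\Ox)\to H^{0}(X,\eE)^{*}$ is surjective. Lifting a basis of $H^{0}(X,\eE)^{*}$ gives a left inverse of the evaluation map $H^{0}(X,\eE)\otimes\Ox\to\eE$.
\end{proof}

\begin{ex}
Let $P=B$. Duality and the projection formula identify $(\FF^{r}_{*}\Ox)^{\vee}\otimes\LL(-\rho)$ with $\FF^{r}_{*}\LL((p^{r}-2)\rho)$. By Theorem \ref{MultThm}, the multiplicity of $\LL(-\rho)$ in $\FF^{r}_{*}\Ox$ is therefore $\dim H^{0}((p^{r}-2)\rho)$. This is the computation by which R\k{a}czka answered the question at the end of \cite{GK}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Andersen}
H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. \textbf{112} (1980), 113--121.

\bibitem{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

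\bibitem{CK}
M.~Cai and V.~Krylov, \emph{Decomposition of Frobenius pushforwards of line bundles on wonderful compactifications}, Comm. Algebra (2025); arXiv:2209.01481.

\bibitem{GK}
M.~Gros and M.~Kaneda, \emph{Contraction par Frobenius de $G$-modules}, Ann. Inst. Fourier \textbf{61} (2011), 2507--2542.

\bibitem{Haboush}
W.~J. Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. \textbf{56} (1980), 109--112.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem{Kaneda}
M.~Kaneda, \emph{On the Frobenius morphism of flag schemes}, Pacific J. Math. \textbf{163} (1994), 315--336.

\bibitem{KL}
S.~Kumar and P.~Littelmann, \emph{Algebraization of Frobenius splitting via quantum groups}, Ann. of Math. \textbf{155} (2002), 491--551.

\bibitem{MR}
V.~B. Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

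\bibitem{PRV}
K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem{Raczka}
F.~R\k{a}czka, \emph{Rank one summands of Frobenius pushforwards of line bundles on $G/P$}, arXiv:2507.20759 (2025).

\bibitem{RR}
S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\end{thebibliography}

\end{document}
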